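\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,hyperref}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Kinf}{K^{\aleph_0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Duality theorems for infinite planar minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For finite graphs, omitting a planar minor amounts to having small tree-width. We find the corresponding structure for infinite graphs. A graph omits some countable planar graph as a minor if and only if it can be assembled along trees, in a way that we describe exactly, from minors of the full grid, apex vertices and vortices. It omits the full grid itself if and only if it can be assembled likewise from minors of the half-grid.

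Together with the half-grid theorem of Robertson, Seymour and Thomas this gives three levels of structure, and for every countable graph $H$ we determine which of them is forced by excluding $H$. We also characterise the minor-universal countable planar graphs by their ends.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A \emph{duality theorem} pairs a substructure with a decomposition so that every graph has exactly one of the two. Bürger and Kurkofka~\cite{BK} proved such theorems for dominated combs, using normal trees and tree-decompositions. Stars and combs witness connectedness. Here we consider the witnesses of high connectivity: infinite grids and, more generally, infinite planar graphs.

For finite graphs, Robertson and Seymour~\cite{GMV} showed that the graphs without an $H$ minor have bounded tree-width exactly when $H$ is planar. One structure suffices because every finite planar graph is a minor of a grid. This fails for infinite graphs. The \emph{full grid} $\Z\times\Z$ is not a minor of the \emph{half-grid} $\Z\times\N$, and some countable planar graphs are minors of neither. Diestel and Kühn~\cite{DK} did, however, construct a countable planar graph that has all others as minors; see also~\cite{Kon}.

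The \emph{separators} of a tree-decomposition $(T,\cV)$ are the sets $V_s\cap V_t$ with $st\in E(T)$. Call $(T,\cV)$ \emph{narrow} if its separators are finite and their sizes have finite lower limit along every ray of~$T$. Robertson, Seymour and Thomas~\cite[(2.6)]{RST} proved that a graph has no half-grid minor if and only if it has a narrow tree-decomposition into finite parts. Heuer~\cite{Heuer} characterised the graphs with a full grid minor by families of rays in one end, and translated this into the language of tree-decompositions. As far as we know, no duality theorem was available for the graphs that omit an arbitrary countable planar graph. We prove two.

The first is about ends. Given finitely many disjoint rays, a \emph{rung} is a path that joins two of them and has no inner vertex on any of them. Two of the rays are \emph{neighbours} if there are infinitely many disjoint rungs between them. A \emph{ring} is a cyclically ordered finite family of at least three disjoint rays in which consecutive rays are neighbours. An end is \emph{round} if it contains arbitrarily large rings. A non-empty set $\Psi$ of ends is \emph{crowded} if for every $\omega\in\Psi$ and every $k\in\N$ some other end in $\Psi$ cannot be separated from $\omega$ by at most $k$ vertices.

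\begin{thmone}
Every graph $G$ satisfies exactly one of the following:
\begin{enumerate}
\item every countable planar graph is a minor of $G$;
\item $G$ has no $\Kinf$ minor and no crowded set of round ends.
\end{enumerate}
Moreover, if $G$ is countable, then \emph{(ii)} holds if and only if $G$ has no $\Kinf$ minor and only countably many round ends.
\end{thmone}

The second theorem says how the graphs in (ii) are built. A vertex set $U$ \emph{converges} to a vertex $x$ if, for every finite vertex set $X\not\ni x$, all but finitely many vertices of $U$ lie in the component of $G-X$ that contains~$x$. In the language of~\cite{BK}, every infinite subset of $U$ has a star with centre $x$ attached to it. Convergence to an end is defined in the same way. A vertex set of a planar graph $G$ is \emph{exposed} if it converges to a vertex in some planar supergraph of~$G$. Finite sets are exposed. So is the vertex set of the half-grid, as one sees by joining a new vertex to its bottom row. We say that a planar graph is of
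\begin{itemize}
\item[--] \emph{type 1} if it has a narrow tree-decomposition whose parts are exposed;
\item[--] \emph{type 2} if it has a narrow tree-decomposition each of whose parts is exposed or converges to an end.
\end{itemize}
A graph is \emph{nearly planar} if it arises from a planar graph, its \emph{base}, by adding one vortex of finite width and finitely many further vertices. Section~\ref{sec:td} has the formal definition.

\begin{thmtwo}
Every graph $G$ satisfies exactly one of the following:
\begin{enumerate}
\item every countable planar graph is a minor of $G$;
\item $G$ has a narrow tree-decomposition whose torsos are nearly planar with bases of type~$2$.
\end{enumerate}
Moreover, in \emph{(ii)} the bases can be decomposed so that every part, after deleting at most one vertex, induces a minor of the full grid.
\end{thmtwo}

The same method gives the structure of the graphs without a full grid minor. What it adds to Heuer's description is planarity, and with it the pieces from which these graphs are made.

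\begin{thmthree}
Every graph $G$ satisfies exactly one of the following:
\begin{enumerate}
\item the full grid is a minor of $G$;
\item $G$ has a narrow tree-decomposition whose torsos are nearly planar with bases of type~$1$.
\end{enumerate}
Moreover, in \emph{(ii)} the bases can be decomposed so that every part, after deleting at most one vertex, induces a minor of the half-grid.
\end{thmthree}

Thus excluding the half-grid leaves finite pieces, excluding the full grid leaves minors of the half-grid, and excluding any countable planar graph leaves minors of the full grid. Corollary~\ref{cor:levels} says exactly which excluded graphs force which structure. These results concern structure only. They do not settle Thomas's conjecture~\cite{Thomas} that the countable graphs are well-quasi-ordered by minors, not even for planar graphs.

Our proofs of Theorems~2 and~3 rest on two substantial results: the theorem of Diestel and Thomas~\cite{DT} on graphs without a $\Kinf$ minor, and the linked tree-decompositions of Albrechtsen, Jacobs, Knappe and Pitz~\cite{AJKP}. The neighbour relation on rays, and the technique of moving tokens between neighbouring rays, are taken from Bowler et al.~\cite{Ubi}.

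Section~\ref{sec:ends} contains the proof of Theorem~1. In Section~\ref{sec:td} we prove Theorems~2 and~3, first for planar graphs and then in general.

Graphs are simple and may have any cardinality; our notation follows~\cite{Diestel}. A graph is \emph{planar} if all its finite subgraphs are. For a finite vertex set $X$ and an end $\omega$, we write $C(X,\omega)$ for the component of $G-X$ in which the $\omega$-rays have their tails. A vertex $x$ \emph{dominates} $\omega$ if $x\in C(X,\omega)$ whenever $x\notin X$. An end is \emph{thick} if it contains arbitrarily many disjoint rays.

\section{Planar minors and round ends}\label{sec:ends}

\noindent This section proves Theorem~1. We note one consequence first. A countable planar graph is \emph{minor-universal} if it has every countable planar graph as a minor. The constructions in~\cite{DK,Kon} give examples, and Theorem~1 identifies all such graphs.

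\begin{corollary}\label{cor:universal}
A countable planar graph is minor-universal if and only if it has uncountably many round ends.\qed
\end{corollary}

We prepare the proof with a series of lemmas. Replacing rays by tails does not change which of them are neighbours, and any three or more rays of a ring again form a ring. The first lemma is a form of the weak linking lemma used in~\cite{Ubi}.

\begin{lemma}\label{lem:link}
Let $R_1,\dots,R_m$ and $S_1,\dots,S_m$ be two families of disjoint rays, and suppose that every $R_i$ is joined to every $S_j$ by $m$ disjoint paths. Then there are vertices $b_j\in S_j$ and $m$ disjoint paths from the first vertices of the $R_i$ to the $b_j$ that meet each tail $b_jS_j$ only in~$b_j$.
\end{lemma}

\begin{proof}
Let $F$ be the union of the given paths and of initial segments of the $R_i$ that contain their endvertices on~$R_i$. Add to $F$ initial segments $S_jb_j$ containing $F\cap S_j$. A set of fewer than $m$ vertices misses the segment of some $R_i$, the segment of some $S_j$, and one of the $m$ paths between these two. So Menger's theorem in this finite graph gives the required paths.
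\end{proof}

We shall construct minors step by step. At each step there are finitely many disjoint finite connected \emph{branch sets}, and finitely many disjoint rings lying in distinct ends. A ray of one of these rings carries a \emph{token} of a branch set if its first vertex lies in that set; otherwise it is \emph{free}. Apart from this, the rays avoid the branch sets.

Between consecutive rays $R,R'$ of a ring we can always find a rung that avoids the branch sets and the other rings, since a ray from another end meets only finitely many of any disjoint rungs. This allows the following moves.
\begin{itemize}
\item[--] \emph{Copying.} If $R$ carries a token of $B$ and $R'$ is free, add to $B$ such a rung and the initial segment of $R$ up to it. Shorten both rays so that they start on the rung. Now both carry a token of~$B$.
\item[--] \emph{Joining.} If $R$ and $R'$ carry tokens of different branch sets, extend both sets along their rays up to such a rung, shorten the rays accordingly, and add the interior of the rung to one of the sets. Now the two sets are adjacent.
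\item[--] \emph{Removing and starting.} A token is removed by shortening its ray. A new branch set is started at the first vertex of a free ray.
\end{itemize}
By copying a token and removing the original we can \emph{slide} it. If a ring has a free ray, then its tokens can be slid to any positions that have the same cyclic order.

The next lemma moves tokens to larger rings. Here and below, cyclic orders on different rings are compared up to reflection.

\begin{lemma}\label{lem:transfer}
Let $N\in\N$. Suppose that one of the rings, $\cR$, lies in the end $\omega$, has at least $4n^2$ rays and carries at most $n$ tokens. By extending the branch sets, and without changing the other rings, we can achieve the following.
\begin{enumerate}
\item If $\omega$ is round, we can replace $\cR$ by a ring of size at least $N$ in $\omega$ that carries the same tokens in the same cyclic order.
\item Let $\omega$ belong to a crowded set $\Psi$ of round ends, and split the tokens on $\cR$ into two intervals. Then we can replace $\cR$ by two rings of size at least $N$ in ends from $\Psi$, each carrying one of the intervals in its given order.
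\end{enumerate}
\end{lemma}

\begin{proof}
We prove (ii); for (i) use the same argument with a single new ring in~$\omega$.

The tokens can be placed on $\cR$ in their cyclic order in only finitely many ways. For each placement fix a sequence of slides that produces it, but do not carry it out yet. Let $X$ be a finite set containing all the branch sets that would result. Enlarge $X$ so that $C:=C(X,\omega)$ avoids the other rings and $X$ meets each ray of $\cR$ in an initial segment.

Put $m:=4n^2$ and choose $\omega'\in\Psi\setminus\{\omega\}$ that cannot be separated from $\omega$ by at most $|X|+m$ vertices. Then $C(X,\omega')=C$. By Menger's theorem, any two rays in $C$ from $\omega\cup\omega'$ are joined by $m$ disjoint paths in~$C$. Choose two disjoint rings in $C$ of size at least $\max\{N,m\}$, one in $\omega$ and one in~$\omega'$. Apply Lemma~\ref{lem:link} in $C$ to the tails $R-X$ of $m$ rays $R\in\cR$ and to $m/2$ rays from each new ring.

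List the resulting paths in the order in which they start on~$\cR$. One of the new rings receives at least $n^2$ paths from the first half of the list, and then the other receives at least $n^2$ from the second half. By the Erdős--Szekeres theorem, each of these two groups contains $n$ paths that arrive at their ring in monotone order. Now carry out the slides that put one interval of tokens on rays leading to paths from the first selection, and the other interval on rays leading to paths from the second. Extend the branch sets along these rays and paths, and shorten the rays of the new rings accordingly. As the new rings lie in $C$, all rings are still disjoint and lie in distinct ends.
\end{proof}

The following lemma is close to the results on pebbly ends in~\cite{Ubi}.

\begin{lemma}\label{lem:jump}
Let $\omega$ be a round end of a subgraph $G'\subseteq G$. If some ray $R\subseteq G-V(G')$ is equivalent in $G$ to the rays in $\omega$, then $G$ has a $\Kinf$ minor.
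\end{lemma}

\begin{proof}
Suppose that $B_1,\dots,B_{n-1}$ are pairwise adjacent branch sets, each with one token on a ring $\cR$ of $G'$ that lies in $\omega$ and has at least $4n^2$ rays. Start $B_n$ on a free ray. In the family $\cR\cup\{R\}$ of rays of $G$, the ray $R$ has a neighbour~$R_0$. Slide the token of $B_n$ to $R_0$, and copy it to a tail of $R$ that avoids the branch sets. Then slide each of the other tokens in turn to $R_0$ and join it to the token on~$R$. All slides use rungs in $G'$, so they do not meet~$R$. Finally remove the token from $R$, and use Lemma~\ref{lem:transfer}(i) in $G'$ to pass to a ring of size at least $4(n+1)^2$. In the limit the branch sets form a model of~$\Kinf$.
\end{proof}

A finite connected graph has only finitely many drawings in the sphere, up to orientation-preserving homeomorphism. By compactness, the finite connected subgraphs of a connected planar graph can therefore be given drawings that agree under inclusion. With such a choice we call the graph \emph{plane}. For a finite connected subgraph $F$, every vertex or edge outside $F$ then lies in a well-defined face of $F$, and so does every connected subgraph disjoint from~$F$. Each face of $F$ is bounded by a closed walk. The occurrences of vertices on this walk are the \emph{corners} of the face.

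A plane graph $H$ is \emph{proper} if it is the union of finite connected subgraphs $F_1\subseteq F_2\subseteq\cdots$ with faces $f_1\supseteq f_2\supseteq\cdots$ such that every edge of $H$ outside $F_n$ lies in~$f_n$. The full grid is proper.

\begin{lemma}\label{lem:embed}\leavevmode
\begin{enumerate}
\item A graph with a crowded set $\Psi$ of round ends has every countable planar graph as a minor.
\item A graph with a round end has every proper plane graph as a minor.
\item If $H$ is proper and has a leaf $y$ on the boundary of every $f_n$, then $H-y$ is a minor of the half-grid.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to find a given countable connected plane graph $H$ with at least one edge. Build $H$ from a single edge by adding one edge at a time, keeping it connected. We maintain a model of the current graph and, for each of its faces, a ring in an end from~$\Psi$. The tokens on this ring correspond to the corners of the face in their cyclic order, and each belongs to the branch set of the vertex at its corner. A ring with $n$ tokens will have at least $4(n+2)^2$ rays. For the first edge, start two branch sets and join them.

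Suppose that the next edge leads from a corner at $v$ to a new vertex~$w$. This replaces the corner by three corners $v,w,v$. Copy its token, start the branch set of $w$ on a free ray between the two copies, and join it to one of them. Then enlarge the ring by Lemma~\ref{lem:transfer}(i).

Otherwise the next edge joins two corners of a face and splits this face in two. Copy the tokens of both corners. The tokens now form two intervals, which list the corners of the two new faces. Move them to two sufficiently large rings by Lemma~\ref{lem:transfer}(ii). On either new ring the tokens for the ends of the new edge are cyclically consecutive, so we can join them. In the limit we obtain a model of~$H$.

(ii) We proceed as in (i), but choose the order of the edges. Let $F_0$ be a single edge of~$F_1$. To pass from $F_n$ to $F_{n+1}$, first add the new vertices by pendant edges. Each remaining edge of $F_{n+1}$ would split the face containing $f_{n+1}$ and cut off a face disjoint from~$f_{n+1}$. Always add one for which this cut-off face is minimal. Then no edge of $H$ lies inside the cut-off face, and it needs no ring. So we remove the tokens strictly between the two corners on that side, and join the tokens of these corners. This construction uses one ring at a time, and only part (i) of Lemma~\ref{lem:transfer}.

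(iii) Proceed as in (ii), starting from the edge at $y$, but give $y$ neither a branch set nor a token. The other corners of the face at $y$ are linearly ordered from $y$ to~$y$. Since $y$ remains on this face, each edge that splits it cuts off an interval of this order. We can therefore use the vertical rays of the half-grid, in their linear order, in place of a ring. There are infinitely many of them, so Lemma~\ref{lem:transfer} is not needed.
\end{proof}

If a locally finite graph $H$ is a minor of $G$, then it has a model $G'\subseteq G$ whose branch sets are finite trees and which has one further edge for every edge of~$H$. Routing rays and rungs through the branch sets maps the round ends of $H$ injectively to round ends of~$G'$. This gives the following variant of Heuer's characterisation~\cite{Heuer}.

\begin{lemma}\label{lem:grid}
A graph has a full grid minor if and only if it has a round end.
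\end{lemma}

\begin{proof}
In the full grid the rays $\{i\}\times\N$ with $1\le i\le N$ form a ring for every $N\ge3$; the rungs between the last and the first pass below the origin. So a graph with a full grid minor has a round end. The converse follows from Lemma~\ref{lem:embed}(ii).
\end{proof}

\begin{lemma}\label{lem:U}
There is a connected locally finite planar graph $\UU$ with uncountably many round ends.
\end{lemma}

\begin{proof}
For every finite $0$--$1$ sequence $s$, of length $n$ say, let $Z_s$ be the Cartesian product of a cycle of length $2n+4$ with a path. Take the path so long that any $N\le n+2$ vertices on the first cycle can be linked to any $N$ vertices on the last cycle by disjoint paths which meet the first cycle only once. Split the last cycle of $Z_s$ into two arcs of $n+2$ vertices. Match these arcs, in order, to arcs of the first cycles of $Z_{s0}$ and $Z_{s1}$. The resulting graph $\UU$ is planar, and distinct infinite $0$--$1$ sequences define distinct ends.

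Given such a sequence and $N\ge 3$, concatenating linkages yields $N$ disjoint rays that run through almost all its cylinders and meet each of their first cycles exactly once. Some cyclic order of the rays occurs on infinitely many of these cycles. The arcs of those cycles are rungs, so the rays form a ring.
\end{proof}

\begin{lemma}\label{lem:scattered}
Let $\Phi$ be a set of thick ends with no crowded subset. Then there are numbers $n(\omega)$, for $\omega\in\Phi$, with the following property. If $A_\omega$ is the set of first vertices of any $n(\omega)$ disjoint $\omega$-rays, for each $\omega\in\Phi$, then $\omega\mapsto A_\omega$ is injective.
\end{lemma}

\begin{proof}
Since no subset of $\Phi$ is crowded, we can recursively well-order $\Phi$ and choose numbers $k(\omega)$ so that each $\omega$ is separated from every later end by at most $k(\omega)$ vertices. Put $n(\omega):=2k(\omega)+1$. Suppose that $A_\omega=A_{\omega'}$ for some later $\omega'$, and let $S$ be a set of at most $k(\omega)$ vertices separating the two ends. In each of the two families of rays, more than half avoid~$S$. So $G-S$ contains an $\omega$-ray and an $\omega'$-ray with the same first vertex, a contradiction.
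\end{proof}

\begin{proof}[Proof of Theorem~1]
If (ii) fails, then (i) holds, either trivially or by Lemma~\ref{lem:embed}(i).

Now let (i) hold, and suppose that $G$ has no $\Kinf$ minor. A model of $\UU$ gives a countable subgraph $G'\subseteq G$ with uncountably many round ends. Any two of them, $\omega$ and $\omega'$, lie in distinct ends of~$G$. Indeed, otherwise we separate them in $G'$ by a finite set $S$, and apply Lemma~\ref{lem:jump} to the component $C(S,\omega)$ of $G'-S$ and an $\omega'$-ray outside it. So $G$ has uncountably many round ends that have arbitrarily many disjoint rays in~$G'$. As $V(G')$ has only countably many finite subsets, Lemma~\ref{lem:scattered} shows that these ends include a crowded set. Hence (ii) fails.

For the `moreover' part let $G$ be countable and have no $\Kinf$ minor. If it has no crowded set of round ends, then it has only countably many round ends by Lemma~\ref{lem:scattered}. If it has one, then (i) holds, and we have just found uncountably many.
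\end{proof}

\section{Planar minors and tree-decompositions}\label{sec:td}

\noindent We turn to Theorems~2 and~3. The \emph{torso} of a tree-decomposition at a node $t$ is obtained from $G[V_t]$ by making every separator at $t$ complete. A graph $H$ is \emph{nearly planar} if there are a finite vertex set $A$, subgraphs $H_0,H_1$ with $H-A=H_0\cup H_1$, a linearly ordered set $L\supseteq V(H_0\cap H_1)$, and sets $B_\ell\subseteq V(H_1)$ for $\ell\in L$, of bounded finite size, such that:
\begin{itemize}
\item[--] every vertex and every edge of $H_1$ lies in some $B_\ell$, the indices of the sets containing a given vertex form an interval of $L$, and $u\in B_u$ for all $u\in V(H_0\cap H_1)$;
\item[--] every finite subgraph of $H_0$ can be drawn in a closed disc so that its vertices from $H_1$ lie on the boundary, in the order given by~$L$.
\end{itemize}
We call $H_0$ the \emph{base} and $H_1$ the \emph{vortex}. Subgraphs of nearly planar graphs are nearly planar. The finite subgraphs of a nearly planar graph have complete minors of bounded order only (see~\cite{JW}), so nearly planar graphs have no $\Kinf$ minor.

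\begin{theorem}[Diestel and Thomas~\cite{DT}]\label{thm:DT}
Every graph without a $\Kinf$ minor has a narrow tree-decomposition whose torsos are nearly planar.
\end{theorem}

This theorem places no restriction on the bases. Before proving Theorems~2 and~3, we use them to determine which excluded minors force our restrictions.

\begin{corollary}\label{cor:levels}
Let $H$ be a countable graph. All graphs without an $H$ minor have
\begin{enumerate}
\item a narrow tree-decomposition into finite parts if and only if $H$ is a minor of the half-grid;
\item the structure in Theorem~\emph{3(ii)} if and only if $H$ is a minor of the full grid;
\item the structure in Theorem~\emph{2(ii)} if and only if $H$ is planar.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:universal}, the minors of $\UU$ are the countable planar graphs. Let $W$ be the half-grid, the full grid or $\UU$, respectively. By~\cite[(2.6)]{RST}, Theorem~3 or Theorem~2, the structure in question characterises the graphs without a $W$ minor. If $H$ is a minor of $W$, these include all graphs without an $H$ minor. If not, then $W$ itself has no $H$ minor and lacks the structure.
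\end{proof}

In a rooted tree-decomposition, we write $t_v$ for the lowest node whose part contains the vertex~$v$. An end \emph{lives at} a node $t$ if all its rays meet $V_t$ infinitely often.

\begin{lemma}\label{lem:lives}
In a narrow tree-decomposition every thick end lives at a node. A countable vertex set has infinite intersection with only countably many parts.
\end{lemma}

\begin{proof}
Direct each edge of the tree towards the side that contains tails of the rays of the thick end. Suppose that there is a directed ray. Infinitely many of its separators have size at most $k$, for some~$k$. Given $k+1$ disjoint rays in the end, every late enough separator meets them all, which is impossible. So all edges at some node $t$ point towards~$t$. A ray that meets $V_t$ only finitely often has a tail beyond one of these edges. Hence the end lives at~$t$.

For the second assertion root the tree. As separators are finite, a part $V_t$ that meets the given set infinitely contains a vertex $v$ from it with $t_v=t$.
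\end{proof}

\subsection{Duality for planar graphs}

For planar graphs neither torsos nor vortices are needed.

\begin{theorem}\label{thm:planar}
Let $G$ be a planar graph.
\begin{enumerate}
\item $G$ is of type~$1$ if and only if it has no round end.
\item $G$ is of type~$2$ if and only if it has no crowded set of round ends.
\end{enumerate}
Moreover, the decomposition can be chosen so that every part, after deleting at most one vertex, induces a minor of the half-grid in \emph{(i)} and of the full grid in~\emph{(ii)}.
\end{theorem}

The forward implications come from the following two lemmas.

\begin{lemma}\label{lem:planarrings}
In a planar graph, no vertex dominates a round end, and two rays of a ring are neighbours only if they are consecutive.
\end{lemma}

\begin{proof}
Suppose that $x$ dominates a round end $\omega$, and take a ring of three $\omega$-rays. Let $D$ be a finite connected vertex set that contains $x$ and meets each ray in a non-empty initial segment. Choose disjoint rungs avoiding $D$, one for each pair of rays. With the segments of the rays that follow $D$, they give three pairwise adjacent finite branch sets, all adjacent to~$D$. Let $X$ be the union of these four sets. Then $C(X,\omega)$ contains the remaining tails and a neighbour of~$x$. It completes a model of~$K^5$, a contradiction.

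If two non-consecutive rays of a ring are neighbours, then one of them, $R$, has three neighbours. Choose three disjoint segments of $R$, each with rungs to all three neighbours, so that rungs at different segments are disjoint. This gives a $K_{3,3}$ minor.
\end{proof}

\begin{lemma}\label{lem:few}
A planar graph of type~$1$ has no round end. In a planar graph of type~$2$, only countably many round ends have a ray inside any given countable vertex set.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lives}, a round end $\omega$ lives at a node~$t$. If $V_t$ converged to a vertex $x$ in a planar supergraph, then $x$ would dominate a round end there, contrary to Lemma~\ref{lem:planarrings}. So $V_t$ is not exposed, which proves the first assertion. In the second case $V_t$ must converge to an end, and this end is~$\omega$. So distinct round ends live at distinct nodes, and Lemma~\ref{lem:lives} applies.
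\end{proof}

For the backward implications we coarsen a decomposition into finite parts. Halin~\cite{Halin} proved that connected graphs without a subdivided $\Kinf$ have normal spanning trees. So the next theorem applies to all connected planar graphs.

\begin{theorem}[Albrechtsen, Jacobs, Knappe and Pitz~{\cite[Sections 1.1 and 1.2]{AJKP}}]\label{thm:AJKP}
Every graph $G$ with a normal spanning tree has a rooted tree-decomposition $(T,\cV)$ into finite parts with the following properties.
\begin{itemize}
\item[--] For every node $t$ other than the root, $C_t:=\{v\mid t_v\ge t\}$ is connected in $G$, and $N(C_t)$ is the separator between $t$ and its parent.
\item[--] The rooted rays of $T$ correspond bijectively to the ends of $G$, where the rays in an end have tails in $C_t$ for all $t$ on the corresponding ray of~$T$.
\item[--] Along each rooted ray, $\liminf|N(C_t)|$ is the maximum number of disjoint rays in its end plus the number of vertices dominating this end.
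\end{itemize}
\end{theorem}

Two vertices of a plane graph are \emph{cofacial} if they lie on a common face of every finite connected subgraph that contains them. Adjacent vertices are cofacial.

\begin{lemma}\label{lem:dichotomy}
Let $G$ be a plane graph, decomposed as in Theorem~\ref{thm:AJKP}. Let $t_0t_1\dots$ be a rooted ray of $T$ with corresponding end $\omega$, and put $C_n:=C_{t_n}$ for $n\ge1$. Suppose that $|N(C_n)|\to\infty$. Then $\omega$ is round, or some vertex in $\bigcup_n N(C_n)$ is cofacial with a vertex of every~$C_n$.
\end{lemma}

\begin{proof}
Suppose that there is no such vertex. As the sets $N(C_a)$ are finite,
\begin{equation}\label{eq:far}
\text{for every $a$ there is $b>a$ such that no vertex of $N(C_a)$ is cofacial with one of $C_b$.}
\end{equation}
In this situation $N(C_b)$ is disjoint from $N(C_a)$, and so $N(C_b)\subseteq C_a$. A vertex dominating $\omega$ would lie in almost all $N(C_n)$. Hence $\omega$ is undominated, and therefore thick. Let $R_1,\dots,R_N$ be disjoint $\omega$-rays with $N\ge3$. We show that they form a ring in some order.

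Choose a finite connected vertex set $X$ that meets each $R_i$ in a non-empty initial segment and meets every rung between two rays that are not neighbours. Choose $a$ with $C_a\cap X=\emptyset$, and $b$ as in~\eqref{eq:far}. Then choose $c>b$ so that $N(C_c)\subseteq C_b$ and each $R_i$ stays in $C_b$ after its first vertex in~$C_c$. Let $P_i$ be the segment of $R_i$ from its last vertex in $X$ to its first vertex in~$C_c$. Let $Y$ consist of $C_c$ and the vertices of the tails that follow the~$P_i$. Then $Y$ is connected, and $Z:=N(C_c)\cup(Y\setminus C_c)$ is a finite subset of~$C_b$.

By \eqref{eq:far} there is a finite connected subgraph $F$, containing $G[X]$, $N(C_a)$, $Z$ and all $P_i$, in which no face is incident with both $N(C_a)$ and~$Z$. Enlarging $F$, we may assume that $Y\cap V(F)$ is connected in~$F$. Every connected subgraph that meets $X$ and $Y$ also meets $N(C_a)$ and~$Z$. Face boundaries are connected, so no face of $F$ is incident with both $X$ and~$Y$.

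In $F$, contract spanning trees of $X$ and of $Y\cap V(F)$ to vertices $x^*$ and~$y^*$. The paths $P_i$ divide the sphere into $N$ discs, and this orders them cyclically. Consider the disc bounded by two consecutive paths $P_i$ and~$P_j$. As no face in it is incident with both $x^*$ and $y^*$, it contains a $P_i$--$P_j$ path that avoids $x^*$ and~$y^*$. This is a rung between $R_i$ and $R_j$ that avoids~$X$. By the choice of $X$, these two rays are neighbours.
\end{proof}

The last lemma that we need says how to coarsen a decomposition so that it becomes narrow.

\begin{lemma}\label{lem:tree}
Let $T$ be a rooted tree with weights $w\colon V(T)\to\N$. Let $\cT$ be a family of subtrees such that every node is the lowest node of only finitely many of them. Suppose that every rooted ray along which $w\to\infty$ has a tail in a member of~$\cT$. Then $T$ can be partitioned into subtrees, called \emph{pieces}, so that:
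\begin{enumerate}
\item every piece is a single node or lies in a member of $\cT$;
\item every node of weight at most $2$ is the lowest node of its piece;
\item if a rooted ray meets infinitely many pieces, then infinitely many of their lowest nodes have the same weight.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the members of $\cT$ by the height of their lowest nodes, breaking ties arbitrarily. We define the pieces from the root upwards. Let $s$ be a minimal node not yet in a piece. If no member of $\cT$ contains $s$, then $s$ forms a piece on its own. Otherwise choose the first member containing~$s$. The new piece consists of $s$ and all nodes $t>s$ of this member such that every node $t'$ with $s<t'\le t$ has weight greater than $\max\{w(s),2\}$. This ensures (i) and~(ii).

Let a rooted ray $R$ meet infinitely many pieces, with lowest nodes $s_1<s_2<\cdots$. Suppose first that $w$ has a finite lower limit $d$ along~$R$. Then $w(s_i)\ge d$ for large~$i$. So every late node of weight $d$ on $R$ is one of the $s_i$, and (iii) holds.

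Suppose now that $w\to\infty$ along~$R$. Let $S$ be the first member of $\cT$ that contains a tail of~$R$. Only finitely many earlier members meet $R$, and each does so in finitely many nodes. So for large $i$ we chose $S$ at $s_i$, and hence $w(s_{i+1})\le\max\{w(s_i),2\}$. This contradicts $w\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The forward implication in (i) is part of Lemma~\ref{lem:few}. For (ii), suppose that $G$ has a crowded set of round ends. Then it contains a countable model of $\UU$, by Lemma~\ref{lem:embed}(i). As in the proof of Theorem~1, uncountably many round ends of $G$ have a ray in this model. So $G$ is not of type~2, by Lemma~\ref{lem:few}.

For the backward implications let $G$ have no crowded set of round ends. We may treat its components separately and attach their decompositions to a new node with empty part. So let $G$ be connected and plane. Take $(T,\cV)$ from Theorem~\ref{thm:AJKP}. Give the root weight $0$ and every other node $t$ weight $|N(C_t)|$. We define two kinds of subtrees.

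For a vertex $x$, let $T_x$ consist of $t_x$ and all nodes $t>t_x$ for which $C_t$ contains a vertex cofacial with~$x$. For a round end $\omega$, take $n(\omega)$ from Lemma~\ref{lem:scattered}. Any $n(\omega)$ disjoint $\omega$-rays all meet $N(C_t)$ for every late enough node $t$ on the ray of $T$ corresponding to~$\omega$. Fix such rays and such a node $t$, and let $T_\omega$ be the tail starting at~$t$. Shortening the rays, we obtain a set $A_\omega\subseteq N(C_t)$ as in Lemma~\ref{lem:scattered}.

The parts are finite and $\omega\mapsto A_\omega$ is injective, so each node is the lowest node of only finitely many of the subtrees $T_x$ and~$T_\omega$. By Lemma~\ref{lem:dichotomy}, we may apply Lemma~\ref{lem:tree} to them. Contract each piece to a node, and take the union of its parts as the new part. The new tree-decomposition is narrow by Lemma~\ref{lem:tree}(iii).

Its parts are countable. Indeed, as $G$ has no $K_{3,3}$ minor, any three vertices of $V_t$ lie in $N(C_s)$ for at most two children $s$ of~$t$. So $t$ has only finitely many children of weight at least $3$, and the pieces are locally finite by Lemma~\ref{lem:tree}(ii).

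A finite part is exposed and induces a minor of the half-grid. So consider an infinite part $U$, coming from a piece with lowest node~$s$.

\smallskip
\emph{Case 1: the piece lies in some $T_x$.} Obtain $G_x$ from $G$ by joining $x$ to all vertices cofacial with it. In any finite connected subgraph containing $x$, the new edges can be drawn as fans in the faces at~$x$. So $G_x$ is planar. For every $u\in U\setminus V_s$ the node $t_u$ lies in the piece, above~$s$. Thus the connected set $C_{t_u}$ contains both $u$ and a neighbour of $x$ in~$G_x$. A finite vertex set meets only finitely many of the sets~$C_t$. Hence $U$ converges to $x$ in $G_x$, and $U$ is exposed.

We show that $G[U]-x$ is a minor of the half-grid. The half-grid contains infinitely many disjoint models of itself (see~\cite{Ubi}), so it suffices to consider one component $K$ of $G[U]-x$. Make $G_x$ plane, and let $yv$ with $v\in K$ be the last edge of an $x$--$K$ path in~$G_x$. Given a finite connected $F\subseteq K$ containing $v$, let $f$ be its face containing $y$, and hence~$x$. Since $U$ converges to $x$, only finitely many vertices and edges of $K$ lie outside~$f$. Adding them to $F$ keeps it connected and keeps $f$ a face. An increasing sequence of such graphs, with the edge $yv$ added, shows that $K+yv$ is proper with $y$ on all the faces~$f_n$. By Lemma~\ref{lem:embed}(iii), $K$ is a minor of the half-grid.

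\smallskip
\emph{Case 2: the piece lies in some $T_\omega$.} Then it is a ray $s_1s_2\dots$. For each $n$ choose a finite connected set $W_n$ with $V_{s_n}\subseteq W_n\subseteq C_{s_n}\cup N(C_{s_n})$. Their union $W$ is connected and contains~$U$. Since $W\setminus C_{s_n}\subseteq W_1\cup\dots\cup W_n$, both $W$ and $U$ converge to~$\omega$. Argue as in Case~1, now taking for $f$ the face of $F$ that contains $C(V(F),\omega)$. This shows that $G[W]$ is proper. By Lemma~\ref{lem:embed}(ii), it is a minor of the full grid.

\smallskip
So $G$ is of type~2. If $G$ has no round end, then Case~2 does not occur and $G$ is of type~1. The `moreover' part has been shown in both cases.
\end{proof}

\subsection{Duality for arbitrary graphs}

To combine Theorems~\ref{thm:DT} and~\ref{thm:planar}, we must move round ends from $G$ to the bases of its torsos and back. This is possible because a vortex stays away from every round end.

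\begin{lemma}\label{lem:vortex}
Let $\omega$ be a round end of a nearly planar graph $H$, with $H-A=H_0\cup H_1$ as above. Then there is a finite set $S\supseteq A$ such that $C(S,\omega)$ avoids~$H_1$. In particular, $C(S,\omega)$ is also a component of $H_0-S$.
\end{lemma}

\begin{proof}
Otherwise there are infinitely many disjoint paths from an $\omega$-ray to vertices $u_1,u_2,\dots$ of~$H_1$. Choose $\ell_i\in L$ with $u_i\in B_{\ell_i}$. Passing to a subsequence, we may assume that the $\ell_i$ are strictly monotone. Add a new ray $r_1r_2\dots$ and the edges $r_iu_i$ to the vortex, and put $r_i$ into $B_\ell$ for all $\ell$ from $\ell_i$ to~$\ell_{i+1}$. Each $B_\ell$ gains at most two vertices, so the new graph is nearly planar. But it has a $\Kinf$ minor by Lemma~\ref{lem:jump}.
\end{proof}

The vertices that a path in $G$ has in a part $V_t$, taken in their order, form a path in the torso at~$t$. We call this its \emph{trace}. The trace of a ray that meets $V_t$ infinitely often is a ray.

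\begin{lemma}\label{lem:down}
Let $G$ have a narrow tree-decomposition with nearly planar torsos, and let $G'\subseteq G$. Then the round ends of $G'$ can be mapped injectively to pairs $(t,\eta)$, where $\eta$ is a round end of the base of the torso at $t$ and has a ray inside $V(G')$.
\end{lemma}

\begin{proof}
A round end $\omega$ of $G'$ lies in a thick end of $G$, which lives at a node~$t$. Let $H$ be the torso at~$t$. Let $S\subseteq V(G')$ be finite and let $D$ be the component $C(S,\omega)$ of $G'-S$. A path in $D$ between two $\omega$-rays in $D$ can be extended forwards along both rays until it reaches $V_t$, and we can choose it so that the extension avoids any given finite set. Its trace joins the traces of the rays, and it is a rung if the original path was. So the traces of the $\omega$-rays in $D$ lie in one round end of $H[V(D)\cap V_t]$. In particular, $\omega$ determines a round end of~$H$.

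Suppose that another round end $\omega'$ of $G'$ determines the same node and the same end of~$H$. Choose $S$ to separate $\omega$ from $\omega'$ in~$G'$. Then the trace of some $\omega'$-ray avoids $D$, and Lemma~\ref{lem:jump} gives a $\Kinf$ minor in~$H$. This is impossible.

Finally, by Lemma~\ref{lem:vortex} every round end of $H$ includes a round end $\eta$ of the base that contains tails of all its rays.
\end{proof}

\begin{lemma}\label{lem:up}
Every graph $G$ without a $\Kinf$ minor has a narrow tree-decomposition with nearly planar torsos and the following property. If the base of some torso has a round end, or a crowded set of round ends, then so does~$G$.
\end{lemma}

\begin{proof}
Root the decomposition from Theorem~\ref{thm:DT}. We first apply a standard refinement. Replace each node $t$ other than the root by nodes $(t,C)$, one for each component $C$ of $G[\{v\mid t_v\ge t\}]$. Give $(t,C)$ the part $V_t\cap(V(C)\cup N(C))$. Its parent is the root or the node $(s,C')$ in which $s$ is the parent of $t$ and $C'\supseteq C$. This is a tree-decomposition in which the separator below $(t,C)$ is~$N(C)$. Separators and torsos have only become smaller, so it is narrow and its torsos are nearly planar. From now on $(T,\cV)$ is this new decomposition.

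Let $H$ be the torso at a node $t$, and let $\omega$ be a round end of its base~$H_0$. Apply Lemma~\ref{lem:vortex} to the end of $H$ that includes $\omega$, and add to $S$ the separator below~$t$. We obtain a planar graph $P$ that contains tails of the $\omega$-rays and is a component of both $H-S$ and $H_0-S$. So $P$ has a round end. If $\omega$ belongs to a crowded set of round ends of $H_0$, then those of its members that have rays in $P$ give a crowded set of round ends of~$P$. This is because ends separated in $P$ by $k$ vertices are separated in $H_0$ by $k+|S|$ vertices. It remains to pass from $P$ to~$G$.

Every edge $e$ of $P$ is an edge of $G$ or has both ends in a separator $N(C)$, where $C$ is a component of $G-V_t$. Let $Q_e$ be the edge $e$ in the first case, and a path through $C$ between the ends of $e$ in the second. The \emph{lift} of a subgraph of $P$ is obtained by replacing each edge $e$ with~$Q_e$. Each set $N(C)\cap V(P)$ is a clique in the planar graph $P$, so it has at most four vertices. This has two consequences.
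\begin{enumerate}[label=(\alph*)]
\item Disjoint non-adjacent subgraphs of $P$ have disjoint lifts.
\item For every finite $Y\subseteq V(G)$ there is a set $Y^*\subseteq V(P)$ of size at most $4|Y|$ such that the lifts of subgraphs of $P-Y^*$ avoid~$Y$. Take the vertices of $P$ that lie in $Y$, or in $N(C)$ for some $C$ meeting~$Y$.
\end{enumerate}

The lift of a ray $R$ is connected and locally finite, and it has only finitely many vertices in each~$C$. So it contains a ray $\hat R$, which meets $R$ infinitely often and has a tail in the lift of every tail of~$R$. By (b), if $Y$ separates the ends of two lifted rays in $G$, then $Y^*$ separates the ends of the original rays in~$P$. Hence $R\mapsto\hat R$ induces a map $\varphi$ from the ends of $P$ to the ends of~$G$. If $S'$ separates two ends in $P$, then taking traces shows that $S\cup S'$ separates their images in~$G$. So $\varphi$ is injective. Since $|Y^*|\le4|Y|$, it maps crowded sets to crowded sets.

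To see that $\varphi$ maps round ends to round ends, let $R_1,\dots,R_{2N}$ be a ring in $P$ with $N\ge3$. By Lemma~\ref{lem:planarrings}, some finite set $X$ meets all rungs between non-consecutive rays. Enlarge $X$ so that it meets each ray in an initial segment, and delete these segments from the rays. The rays with even indices are now pairwise non-adjacent, so $\hat R_2,\hat R_4,\dots,\hat R_{2N}$ are disjoint by~(a). We claim that they form a ring.

Let $i$ and a finite set $Y\subseteq V(G)$ be given, and read indices modulo~$2N$. In $P-(X\cup Y^*)$ choose a connected subgraph $D$ made of tails of $R_{2i}$ and $R_{2i+2}$, a segment of $R_{2i+1}$, and a rung from this segment to each of the two tails. Then $D$ avoids the other even rays. Nor is it adjacent to them, as this would give a rung between non-consecutive rays that avoids~$X$. By (a) and (b), the lift of $D$ avoids $Y$ and the other lifted even rays. So it contains a rung between $\hat R_{2i}$ and $\hat R_{2i+2}$ that avoids~$Y$. As $Y$ was arbitrary, these two rays are neighbours.
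\end{proof}

\begin{proof}[Proof of Theorem~2]
Suppose that (i) and (ii) both hold. A model of $\UU$ gives a countable subgraph $G'\subseteq G$ with uncountably many round ends. Apply Lemma~\ref{lem:down}. By Lemma~\ref{lem:lives} only countably many nodes $t$ occur. So the base of some torso has uncountably many round ends with a ray inside~$V(G')$. This contradicts Lemma~\ref{lem:few}.

Suppose now that (i) fails. By Theorem~1, $G$ has no $\Kinf$ minor and no crowded set of round ends. In the decomposition from Lemma~\ref{lem:up}, no base has a crowded set of round ends. So Theorem~\ref{thm:planar}(ii) yields (ii) and the `moreover' part.
\end{proof}

\begin{proof}[Proof of Theorem~3]
If (i) and (ii) both hold, then $G$ has a round end by Lemma~\ref{lem:grid}. By Lemma~\ref{lem:down} so does the base of some torso, contrary to Lemma~\ref{lem:few}.

If (i) fails, then $G$ has no $\Kinf$ minor, and by Lemma~\ref{lem:grid} it has no round end. In the decomposition from Lemma~\ref{lem:up}, no base has a round end. So Theorem~\ref{thm:planar}(i) yields (ii) and the `moreover' part.
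\end{proof}

\begin{example}
Although the excluded graphs are planar, the vortices in Theorems~2 and~3 are necessary. Obtain $G$ from the half-grid by joining $(4i,0)$ to $(4i+2,0)$ and $(4i+1,0)$ to $(4i+3,0)$, for every $i\in\Z$. Then $G$ is nearly planar with the half-grid as its base. So $G$ has no full grid minor, by Theorem~3.

In any narrow tree-decomposition of $G$, its end lives at a node $t$, and so every column meets $V_t$ infinitely often. The columns $4i,\dots,4i+3$ contain the following model of~$K^5$. Two branch sets are initial segments of the middle columns, of equal length. A third consists of the next rows of both middle columns. The last two are initial segments of the outer columns, joined by the row above the third. We can choose all five to meet $V_t$, and then their intersections with $V_t$ form a model of $K^5$ in the torso. These models are disjoint for different~$i$. So no finite set of vertices can be deleted to make this torso planar.
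\end{example}

\end{document}
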